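# On Hinge-like Losses and Convex Calibration Dimension for Multi-category Classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how many real-valued functions must be fitted for a convex loss to be consistent with a general cost matrix, and whether stronger regret bounds require more of them. Let $d$ be the least dimension of a calibrated convex loss. For every cost matrix outside a proper algebraic set, we construct a hinge-like (piecewise linear, convex) loss of dimension at most $8d^3$ with a linear regret bound. We also construct a calibrated smooth, strongly convex loss within the same dimension. These dimension bounds do not depend on the number of classes or decisions. For an arbitrary cost matrix, dimension $2d$ suffices for a linear regret bound over class probabilities bounded away from zero. Moreover, we show by a topological argument that $d$ can be exponentially larger than the known lower bounds: there are $m$-class problems for which those bounds are $O(\log m)$, whereas $d$ is at least of order $(m/\log m)^{1/4}$. Finally, we show that approximating $d$ within a factor $m^{1-\epsilon}$ is NP-hard.

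## 1 Introduction

Consider classification with a covariate vector $X$, a label $Y\in\{1,\ldots,m\}$, and $n$ possible decisions, where decision $k$ costs $c_{jk}$ if the label is $j$. Given training data $(X_i,Y_i)$, $i=1,\ldots,N$, a common method fits an action function $\alpha(x)\in\mathbb R^p$ by minimizing
$$
\frac1N\sum_{i=1}^N L(Y_i,\alpha(X_i))
$$
for a convex loss $L$. The fitted action is then converted to a decision by a prediction mapping. Two features of $L$ matter. One is its dimension $p$, the number of functions to be fitted. The other is its regret bound, which translates excess risk under $L$ into excess cost.

Hinge-like losses achieve linear regret bounds, whereas smooth, strongly convex losses achieve at best square-root bounds (Frongillo and Waggoner, 2021). For the zero-one loss, Tan and Zhang (2020) showed that a linear bound follows whenever the generalized entropy of $L$ matches that of the target. They also constructed hinge-like losses of dimension $m-1$ for cost-weighted classification. For many cost matrices, however, calibration is possible in a much lower dimension. The least such dimension is the convex calibration dimension of Ramaswamy and Agarwal (2016). A loss attaining it is an arbitrary convex function, and its regret bound may be arbitrarily weak.

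The purpose of this article is to compare this dimension with the dimension needed by hinge-like and smooth losses, and to examine whether it can be determined from the cost matrix.

**Summary of main results.** We show that, for nondegenerate cost matrices, calibration in dimension $d$ implies a linear regret bound for a hinge-like loss in dimension $8d^3$ (Proposition 1). It also implies calibration of a smooth, strongly convex loss in that dimension. The three least dimensions are therefore polynomially equivalent. Nondegenerate matrices include all matrices outside a proper algebraic set. For every cost matrix, dimension $2d$ suffices when class probabilities are bounded away from zero. The main step uses the given loss repeatedly, within a single convex problem, to find all decisions that may be tied (Propositions 2–3).

We establish a lower bound based on the topological Tverberg theorem (Proposition 4). It applies to classification with a reject option and two levels of misclassification cost. In this problem the feasible subspace bound equals 1 and the flat bound is $O(\log m)$, but every calibrated convex loss has dimension polynomial in $m$.

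We also prove that the convex calibration dimension is NP-hard to approximate within $m^{1-\epsilon}$ (Proposition 5). The exponent is optimal, because dimension $m-1$ always suffices.

**Related work.** Every finite cost matrix admits a hinge-like loss with the same generalized entropy (Duchi et al., 2018; Finocchiaro et al., 2024), and calibrated hinge-like losses have linear regret bounds (Frongillo and Waggoner, 2021). Cao et al. (2025) obtained smooth losses with linear bounds by adding the target entropy to a second entropy. Our hinge-like losses have entropies of this additive form. The dimension of these earlier general constructions is governed by $m$ or by the rank of the cost matrix, either of which can be far larger than $d$.

Finocchiaro et al. (2020) studied the least dimension of entropy-matching hinge-like losses, and raised the comparison with general convex losses. Their treatment of dimension one, and that of Khurana et al. (2025) for differentiable losses, rests on ordering the decisions. We are not aware of an earlier bound on the hinge-like or smooth dimension in terms of $d$ alone for $d\ge2$.

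The two general lower bounds on $d$ are the feasible subspace bound of Ramaswamy and Agarwal (2016) and the flat bound of Finocchiaro et al. (2021). The former underlies recent results for the $F_1$ and Jaccard losses (Zhang, 2026a,b). Both examine one probability vector at a time. Our lower bound uses the continuous dependence of a minimizer on that vector. Ye et al. (2026) proved NP-hardness for a different dimension, which counts linear measurements sufficient for linear optimization.

**Notation.** Write $[m]=\{1,\ldots,m\}$, $\Delta_m$ for the probability simplex, $e_j$ for a basis vector, and $|\cdot|$ for the Euclidean norm. For $\eta\in\Delta_m$ and $v\in\mathbb R^m$, let $\|v\|_\eta=\sum_j\eta_j|v_j|$. A box is a product of compact intervals of positive length. Smooth means infinitely differentiable.

## 2 Background

### 2.1 Losses, risks and entropies

For a loss $L(j,\gamma)\ge0$ with action space $\mathcal A$ and a vector $\eta\in\Delta_m$, the risk, generalized entropy, and regret are
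$$
R_L(\eta,\gamma)=\sum_j\eta_jL(j,\gamma),\qquad H_L(\eta)=\inf_{\gamma\in\mathcal A}R_L(\eta,\gamma),\qquad B_L(\eta,\gamma)=R_L(\eta,\gamma)-H_L(\eta).
$$
For an $m\times n$ cost matrix $C$ with $m\ge2$ and columns $C_1,\ldots,C_n$, define
$$
H^C(\eta)=\min_k\eta^{\mathrm T}C_k,\qquad B^C(\eta,k)=\eta^{\mathrm T}C_k-H^C(\eta).
$$

### 2.2 Calibration and dimension

A *convex loss of dimension $p$* has a convex action space $\mathcal A\subset\mathbb R^p$, on which each $L(j,\cdot)$ is convex. It is *calibrated* if some prediction mapping $\sigma:\mathcal A\to[n]$ satisfies
$$
\inf\{B_L(\eta,\gamma):\sigma(\gamma)=k\}>0\quad\text{whenever }B^C(\eta,k)>0 .
$$
The convex calibration dimension $d(C)$ is the least dimension of such a loss. It is at most $m-1$ (Ramaswamy and Agarwal, 2016).

We use two special types of convex losses. A loss is *hinge-like* if $\mathcal A=\mathbb R^p$ and each $L(j,\cdot)$ is a maximum of finitely many affine functions. A loss is *regular* if $\mathcal A$ is a box and each $L(j,\cdot)$ is smooth, with a positive definite Hessian, on a neighborhood of the box. The risk of a regular loss has a unique minimizer $u_L(\eta)$, which is continuous in $\eta$. Constants are added to regular losses, without comment, to make them nonnegative.

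### 2.3 Ties and lower bounds

For $t\ge0$ and $S\subset[n]$, let
$$
D_t(\eta)=\{k:B^C(\eta,k)\le t\},\qquad V(S)=\mathrm{span}\{C_k-C_l:k,l\in S\}.
$$
Thus $D_0(\eta)$ is the set of optimal decisions.

The *feasible subspace bound* $d_{\rm fs}(C)$ is the maximum over $\eta$ of the dimension of $V(D_0(\eta))$ after restriction to the coordinates in $\mathrm{supp}\,\eta$. The *flat bound* $d_{\rm fl}(C)$ is the least $r$ such that every $\eta$ lies in a set $\{\eta'\in\Delta_m:W\eta'=0\}$, with $W$ of size $r\times m$, throughout which one decision is optimal.

We call $C$ *nondegenerate* if, for every $\eta$, no nonzero vector in $V(D_0(\eta))$ vanishes on $\mathrm{supp}\,\eta$. The zero-one loss is an example.

Degeneracy is an algebraic coincidence. If it occurs at $\eta$, fix $k\in D_0(\eta)$ and form the matrix $(c_{jl}-c_{jk})$ over $j\in\mathrm{supp}\,\eta$ and $l\in D_0(\eta)\setminus\{k\}$. Its left and right kernels are both nonzero, so its maximal minors vanish. Each minor is a nonzero polynomial in the entries of $C$. Hence the degenerate matrices lie in a proper algebraic set.

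## 3 Construction of losses

Our main result is as follows.

**Proposition 1.** *Let $C$ be a cost matrix with $d=d(C)\ge1$.*

*(i) If $C$ is nondegenerate, there exist a hinge-like loss $L$ of dimension at most $8d^3$, a prediction mapping $\sigma$, and a constant $K<\infty$ such that*
$$
B^C(\eta,\sigma(\gamma))\le K\,B_L(\eta,\gamma)\tag{1}
$$
*for all $\eta\in\Delta_m$ and all actions $\gamma$. There also exists a calibrated regular loss of dimension at most $8d^3$.*

*(ii) For arbitrary $C$ and $0<\delta\le1/m$, there exist a hinge-like loss of dimension at most $2d$, a prediction mapping, and a constant $K$ such that (1) holds for all $\gamma$ and all $\eta$ with $\min_j\eta_j\ge\delta$.*

Taking expectations over $X$ in (1) gives the same inequality for excess risks. The rest of this section develops the construction. Proofs not given here are in the Supplement.

### 3.1 Regular approximations

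The first step replaces an arbitrary calibrated loss by a regular one, at the price of a small error.

**Lemma 1.** *Let $d\ge\max\{d(C),1\}$ and $\epsilon>0$. There exist a regular loss $G$ of dimension $d$, smooth on all of $\mathbb R^d$, and a smooth mapping $\lambda:\mathbb R^d\to\Delta_n$ such that, for every $\eta$, the point $u_G(\eta)$ is interior to the box and*
$$
\mathrm{supp}\,\lambda(u_G(\eta))\subset D_\epsilon(\eta).
$$

Let $\Xi(u)$ be the $m\times d$ matrix with rows $\xi_j(u)^{\mathrm T}=\nabla G(j,u)^{\mathrm T}$. For $u$ in the range of $u_G$ and $\eta'\in\Delta_m$, the first-order condition gives
$$
u_G(\eta')=u\quad\Longleftrightarrow\quad\Xi(u)^{\mathrm T}\eta'=0.\tag{2}
$$

**Lemma 2.** *In Lemma 1, there exists $R<\infty$ with the following property. For every $\eta$ and $k\in D_\epsilon(\eta)$, with $u=u_G(\eta)$, some $\Phi_k\in\mathbb R^d$ satisfies*
$$
|\Phi_k|\le R,\qquad\|C\lambda(u)-C_k-\Xi(u)\Phi_k\|_\eta\le5\epsilon.
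$$

For $k,l\in D_0(\eta)$, the differences $C_k-C_l$ are therefore within $10\epsilon$, in $\|\cdot\|_\eta$, of a common subspace of dimension at most $d$. Letting $\epsilon\to0$ recovers the bound of Ramaswamy and Agarwal (2016):
$$
d_{\rm fs}(C)\le d\quad\text{for every }d\ge\max\{d(C),1\}.\tag{3}
$$

### 3.2 Sequential minimization

Let $\mathcal F_p$ be the set of uniform limits of mappings $u_G:\Delta_m\to\mathbb R^p$, where $G$ is regular of dimension $p$. We call its elements *summaries*. A summary can be extended by solving a further convex problem that depends smoothly on its value.

**Lemma 3.** *Let $F\in\mathcal F_p$ and let $\mathcal B\subset\mathbb R^q$ be a box. Suppose that each $Q(j,a,b)$ is smooth on a neighborhood of $\mathbb R^p\times\mathcal B$, with a positive definite Hessian in $b$. Let $b(\eta,a)$ minimize $\sum_j\eta_jQ(j,a,b)$ over $\mathcal B$. Then*
$$
\eta\mapsto\big(F(\eta),\,b(\eta,F(\eta))\big)\quad\text{belongs to }\mathcal F_{p+q}.
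$$

In particular, take $Q(j,a,b)=|b-h_j(a)|^2$ on a large box, with smooth $h_j:\mathbb R^p\to\mathbb R^q$. This appends the average $\sum_j\eta_jh_j(F(\eta))$ using $q$ coordinates.

### 3.3 Hinge-like losses and regret bounds

A summary need not determine an optimal decision. It is enough that the remaining candidates have cost vectors of low affine dimension.

**Proposition 2.** *Let $\mathcal P\subset\Delta_m$ be nonempty, compact and convex, and let $F\in\mathcal F_p$. Suppose that, for every $a$,*
$$
\dim V(S(a))\le r,\qquad\text{where }S(a)=\bigcup\{D_0(\eta):\eta\in\mathcal P,\ F(\eta)=a\}.\tag{4}
$$

*(i) There exist a hinge-like loss $L$ of dimension $p+r$, a concave function $H_0$, and $\epsilon>0$ such that $H_L=H_0+\epsilon H^C$ on $\mathcal P$. For some prediction mapping, (1) holds for all $\eta\in\mathcal P$ with $K=n/\epsilon$.*

*(ii) If $\mathcal P=\Delta_m$, there exists a calibrated regular loss of dimension $p+r+1$.*

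The hinge-like loss is a convex extension from finitely many actions, as in the constructions of Tan and Zhang (2020) and Finocchiaro et al. (2024). Its first $p$ coordinates approximate $F$. Its last $r$ coordinates represent the costs of the remaining candidates exactly, so the approximation error does not enter the regret bound.

### 3.4 Identification of ties

It remains to construct a summary satisfying (4). The mapping $u_G$ alone may fail to do so. Its level set can touch many different decision boundaries at different points on the boundary of the simplex. We detect the relevant ties by slightly reweighting the labels and minimizing again.

Throughout this subsection, $C$ is nondegenerate, $d=d(C)\ge1$, and the costs are rescaled to lie in $[0,1]$. The next lemma supplies $d$ reweighting directions that affect every nearly tied comparison.

**Lemma 4.** *Let $p_0=d+d(d+1)/2$. There exist $t\in(0,1]$, $c>0$, a summary $F_0\in\mathcal F_{p_0}$, and smooth mappings $\lambda_0:\mathbb R^{p_0}\to\Delta_n$ and $g_j:\mathbb R^{p_0}\to\mathbb R^d$ with $|g_j|\le1$, such that for every $\eta$:*

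*(i) $\mathrm{supp}\,\lambda_0(F_0(\eta))\subset D_t(\eta)$ and $\dim V(D_t(\eta))\le d$;*

*(ii) $|T_\eta v|\ge c|v|$ for all $v\in V(D_t(\eta))$, where $T_\eta v=\sum_j\eta_jv_j\,g_j(F_0(\eta))$.*

The $g_j$ are gradients of $G$, normalized by a smooth version of the change of basis in Lewis (1978). The normalization keeps $c$ independent of the conditioning of $G$, which may deteriorate as the error in Lemma 1 decreases.

**Proposition 3.** *There exists $F\in\mathcal F_p$, with $p=p_0+4d^3$, such that (4) holds with $\mathcal P=\Delta_m$ and $r=d$.*

**Proof (outline).** Reweighting label $j$ by $1+\theta^{\mathrm T}g_j$ and minimizing a regular loss acts as an approximate linear optimization oracle for the vectors $T_\eta C_k$ of the tied decisions. In each of $d$ rounds, we call this oracle in $2d$ directions nearly orthogonal to the earlier answers. If an optimal cost vector remained outside the affine hull of those found, every round would produce a new independent direction, contradicting Lemma 4(i). This search resembles the computation of barycentric spanners (Awerbuch and Kleinberg, 2008), but here each step must be smooth in the preceding ones. The Supplement gives the complete proof. ∎

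**Proof of Proposition 1.** Part (i) follows from Propositions 2 and 3, because $p_0+4d^3+d+1\le8d^3$.

For part (ii), let $\mathcal P=\{\eta:\min_j\eta_j\ge\delta\}$. By Lemma S1, there is $t_0>0$ such that each $D_{t_0}(\eta')$, $\eta'\in\mathcal P$, is contained in $D_0(\eta^0)$ for some $\eta^0\in\mathcal P$. Since $\eta^0$ has full support, (3) gives $\dim V(D_{t_0}(\eta'))\le d$.

Apply Lemma 1 with $\epsilon=\delta t_0$. Suppose that $\eta,\eta'\in\mathcal P$ have the same minimizer $u$. Then $\eta''=(\eta-\delta\eta')/(1-\delta)$ belongs to $\Delta_m$ and also has minimizer $u$, by (2). For $k\in D_0(\eta)$ and $l\in\mathrm{supp}\,\lambda(u)$,
$$
\eta^{\mathrm T}(C_k-C_l)\le0,\qquad\eta''^{\mathrm T}(C_k-C_l)\ge-\epsilon.
$$
Hence $B^C(\eta',k)\le\epsilon+(1-\delta)\epsilon/\delta=t_0$. This shows that $S(u)\subset D_{t_0}(\eta')$, so Proposition 2 applies with $F=u_G$ and $p=r=d$. ∎

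**Remark 1.** Calibration enters the proof only through Lemma 1. It suffices that, for each $\epsilon>0$, some convex loss of dimension $d$ has cost regret below $\epsilon$ whenever its own regret is below a positive threshold. For nondegenerate matrices, exact calibration thus costs at most a cube in dimension compared with arbitrarily accurate approximate calibration.

## 4 Lower bounds on the dimension

Fix a tournament on $[m]$, and write $j\to k$ if $j$ beats $k$. The decisions are the $m$ labels and a reject option. Rejection costs 1, and predicting label $k$ costs
$$
c_{jk}=\begin{cases}0,&j=k,\\ 1+m^2,&j\to k,\\ 1+2/m^2,&k\to j.\end{cases}\tag{5}
$$
With equal misclassification costs and a rejection cost of at most half that value, dimension $\lceil\log_2m\rceil$ suffices (Ramaswamy et al., 2018). Two levels of cost change the answer, although the known lower bounds do not detect the change.

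**Proposition 4.** *For every tournament with $m\ge2$, the cost matrix (5) is nondegenerate, with*
$$
d_{\rm fs}(C)=1,\qquad d_{\rm fl}(C)\le4\lceil\log_2(m+1)\rceil+2.
$$
*There is an absolute constant $c>0$ such that, for all sufficiently large $m$, some tournament satisfies*
$$
d(C)\ge c\,(m/\log m)^{1/4}.
$$

**Proof (outline).** Rejection can be certified by fixing the probabilities of a few labels that beat the others. However, a continuous mapping from $\Delta_m$ to $\mathbb R^d$ has a level set containing about $m/d$ distributions with disjoint supports. For a random tournament, a level set of the form (2) with this property must enter the interiors of two decision regions. The last step is a sign-pattern count in the manner of Alon et al. (1985). See the Supplement for the complete proof. ∎

## 5 Computation of the dimension

Proposition 2 also allows the dimension to encode a clique number almost exactly.

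**Proposition 5.** *Fix an integer $t\ge2$. Given a graph with $N$ vertices and clique number $\omega$, one can construct in polynomial time an integer cost matrix $C$, with $m=N^t+N$ labels and at most $2m$ decisions, such that*
$$
\omega^t-1\le d(C)\le\omega^t+2N+1.\tag{6}
$$
*The upper bound is achieved by a hinge-like loss with a linear regret bound. Consequently, for every $\epsilon\in(0,1)$, it is NP-hard to approximate $d(C)$ within a factor $m^{1-\epsilon}$.*

The same hardness holds for the least dimension of a calibrated hinge-like loss, which also lies in the interval (6). Unless $\mathrm P=\mathrm{NP}$, no efficiently computable function of the cost matrix estimates either dimension, in the worst case, substantially better than the bound $m-1$ does.

## 6 Conclusion

For nondegenerate cost matrices, general convex, hinge-like, and smooth strongly convex losses need the same dimension up to a polynomial. That dimension is not captured by the known lower bounds and is hard to approximate.

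Several questions remain open. For degenerate matrices, such as absolute error with at least three ordered labels, our general result covers only class probabilities bounded away from zero. We have not proved a bound in terms of $d$ alone on the whole simplex for all such matrices. We do not know whether the exponent 3 can be reduced. Finally, the construction does not control the constant $K$ or the number of linear pieces, and bounds on both would be needed for implementation.

# Supplementary Material

## I Technical details

### I.1 Preparation

We use three published results.

- *Topological Tverberg theorem* (Bárány et al., 1981). Let $r$ be prime. For any continuous mapping from a simplex with at least $(r-1)(d+1)+1$ vertices to $\mathbb R^d$, there are $r$ pairwise disjoint faces whose images share a point.
- *Sign patterns* (Warren, 1968; Alon, 1995). A list of $M$ real polynomials of degree at most $q$ in $\ell\le M$ variables has at most $(8eqM/\ell)^\ell$ sign patterns in $\{-,0,+\}^M$.
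- *Hardness of clique* (Zuckerman, 2007). For every $\epsilon>0$, it is NP-hard to approximate the clique number of an $N$-vertex graph within $N^{1-\epsilon}$.

**Lemma S1.** *Let $\mathcal P\subset\Delta_m$ be compact. There exists $t_0>0$ such that, for each $\eta\in\mathcal P$, we have $D_{t_0}(\eta)\subset D_0(\eta^0)$ for some $\eta^0\in\mathcal P$. If $C$ is nondegenerate, $t_0$ and $c_0>0$ can be chosen so that also $\|v\|_\eta\ge c_0|v|$ for all $\eta\in\mathcal P$ and $v\in V(D_{t_0}(\eta))$.*

**Proof.** Fix $\eta^0\in\mathcal P$. By continuity, $D_t(\eta)\subset D_0(\eta^0)$ for all small $t$ and all $\eta$ near $\eta^0$. Under nondegeneracy, $\|\cdot\|_{\eta^0}$ is a norm on $V(D_0(\eta^0))$, and a lower bound by a multiple of $|\cdot|$ persists for nearby $\eta$. A finite subcover of $\mathcal P$ gives uniform constants. ∎

### I.2 Proofs of results in Sections 3.1–3.2

**Proof of Lemma 1.** Let $(L,\sigma)$ be calibrated in dimension $d$, adding unused coordinates if needed. The entropy $H_L$ is upper semicontinuous, as an infimum of linear functions. It is lower semicontinuous because it is finite and concave on a polytope (Rockafellar, 1970, Theorem 10.2).

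We first show that some $\delta\in(0,1/3)$ satisfies
$$
B_L(\eta,\gamma)\le3\delta\quad\Longrightarrow\quad B^C(\eta,\sigma(\gamma))<\epsilon.\tag{S1}
$$
Otherwise there are $\eta^i\to\eta$ and $\gamma^i$ with $\sigma(\gamma^i)=k$ fixed, $B^C(\eta^i,k)\ge\epsilon$, and $B_L(\eta^i,\gamma^i)\to0$. Since $L\ge0$,
$$
R_L(\eta,\gamma^i)\le\max_{j:\eta_j>0}(\eta_j/\eta^i_j)\,R_L(\eta^i,\gamma^i)\to H_L(\eta).
$$
This contradicts calibration, because $B^C(\eta,k)\ge\epsilon$.

By continuity of $H_L$ and compactness, there is a finite set $\mathcal U\subset\mathcal A$ with $\min_{u\in\mathcal U}B_L(\eta,u)\le\delta$ for all $\eta$. Let $P$ be its convex hull and $\pi$ the Euclidean projection onto $P$. The lower convex envelope of the values of $L(j,\cdot)$ on $\mathcal U$ is at least $L(j,\cdot)$ on $P$, with equality on $\mathcal U$. It is piecewise linear, so it extends to a convex, $M$-Lipschitz function on $\mathbb R^d$ for some $M$. Adding $(M+1)\,\mathrm{dist}(\cdot,P)$ gives a convex function $\tilde L(j,\cdot)$ that agrees with $L(j,\cdot)$ on $\mathcal U$ and satisfies
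$$
\tilde L(j,u)\ge L(j,\pi(u))+\mathrm{dist}(u,P).
$$

Take a box containing the closed unit neighborhood of $P$. Mollifying $\tilde L$ and adding a small multiple of $|u|^2$ gives a regular $G$ with $|G-\tilde L|\le\delta$ on this box. For $u=u_G(\eta)$,
$$
R_L(\eta,\pi(u))+\mathrm{dist}(u,P)\le R_{\tilde L}(\eta,u)\le H_L(\eta)+3\delta.
$$
Hence $u$ is interior to the box, and $B^C(\eta,\sigma(\pi(u)))<\epsilon$ by (S1).

The sets $O_k=\mathbb R^d\setminus u_G(\{\eta:B^C(\eta,k)\ge\epsilon\})$ are open. They cover $\mathbb R^d$, since $u\in O_{\sigma(\pi(u))}$ for every $u$. Let $\lambda$ be a smooth partition of unity subordinate to them. ∎

**Proof of Lemma 2.** Let $u$ be in the range of $u_G$, let $z=C\lambda(u)$, and fix any $k$. By (2) and Lemma 1, the linear program
$$
\max\{\eta'^{\mathrm T}(z-C_k):\eta'\in\Delta_m,\ \Xi(u)^{\mathrm T}\eta'=0\}
$$
is feasible and has value at most $\epsilon$. By duality, some $\Phi_k$ satisfies $z-C_k\le\Xi(u)\Phi_k+\epsilon1_m$ componentwise, where $1_m$ is the vector of ones. With $2\epsilon$ in place of $\epsilon$, the same $\Phi_k$ works on a neighborhood of $u$. The range of $u_G$ is compact, so these vectors can be chosen uniformly bounded.

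Now let $u=u_G(\eta)$ and $k\in D_\epsilon(\eta)$. The vector $s=\Xi(u)\Phi_k+2\epsilon1_m-(z-C_k)$ is nonnegative, and
$$
\|s\|_\eta=2\epsilon-\eta^{\mathrm T}(z-C_k)\le3\epsilon.
$$
The result follows from the triangle inequality. ∎

**Proof of Lemma 3.** Let $G$ be regular with $u_G$ uniformly close to $F$. On the product of the two boxes, consider
$$
G_\tau(j,(a,b))=G(j,a)+\tau Q(j,a,b).
$$
The $b$-block of its Hessian is positive definite. The corresponding Schur complement is
$$
\nabla^2G+\tau(Q_{aa}-Q_{ab}Q_{bb}^{-1}Q_{ba}),
$$
which is positive definite for small $\tau>0$ by compactness. Thus $G_\tau$ is regular.

Its minimizer $(a_\tau,b_\tau)$ satisfies $b_\tau=b(\eta,a_\tau)$ and $B_G(\eta,a_\tau)=O(\tau)$, uniformly in $\eta$. Strong convexity gives $a_\tau\to u_G(\eta)$ uniformly as $\tau\to0$. Finally, $b(\eta,a)$ is uniformly continuous on compact sets, by uniqueness of the minimizer. Letting $\tau\to0$ and then $u_G\to F$ proves the claim. ∎

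### I.3 Proofs of results in Section 3.3

**Proof of Proposition 2(i).** The sets $U_k=F(\{\eta\in\mathcal P:k\in D_0(\eta)\})$ are compact, and $S(a)=\{k:a\in U_k\}$. By compactness, there is $\rho>0$ such that any subfamily whose members all meet one closed ball of radius $3\rho$ has a common point. Therefore,
$$
\{k:\mathrm{dist}(a,U_k)\le3\rho\}\ \text{ is contained in some }S(a'),\quad\text{for every }a.\tag{S2}
$$
There are finitely many subspaces $V=V(S(a'))$, each of dimension at most $r$. Choose a linear mapping $\Pi:\mathbb R^m\to\mathbb R^r$ that is injective on all of them. For each such $V$, fix a linear mapping $Z_V:\mathbb R^r\to\mathbb R^m$ with $Z_V\Pi v=v$ on $V$.

First, we discretize the summary. Take a regular $G$ with $|u_G-F|\le\rho/2$ and with Hessians at least $\mu I$ on its box $\mathcal B$, where $\mu>0$. Let $\delta=\mu\rho^2/12$. Let $\bar G(j,\cdot)$ be a maximum of finitely many tangent planes, with $0\le G-\bar G\le\delta$ on $\mathcal B$. After adding a common constant to $G$ and $\bar G$, we may assume $\bar G\ge0$ on $\mathcal B$. Define
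$$
H_0(\eta)=\min_{a\in\mathcal B}R_{\bar G}(\eta,a).
$$
Every minimizer has $G$-regret at most $\delta$, and hence lies within $\rho$ of $F(\eta)$. Moreover, if $\xi$ is a subgradient of $\bar G(j,\cdot)$ at $a$ relative to $\mathcal B$, then for $a'\in\mathcal B$ with $|a'-a|\ge\rho$,
$$
\begin{aligned}
\bar G(j,a')-\bar G(j,a)-\xi^{\mathrm T}(a'-a)&\ge\bar G(j,a')+\bar G(j,a)-2\bar G\big(j,\tfrac{a+a'}2\big)\\
&\ge\mu\rho^2/4-2\delta=\delta.
\end{aligned}\tag{S3}
$$

Second, we define the loss. Subdivide $\mathcal B$ into finitely many polytopes on which every $\bar G(j,\cdot)$ is affine. The vertex set $\mathcal U$ contains a minimizer of $R_{\bar G}(\eta,\cdot)$ for every $\eta$. Call $(a,k)\in\mathcal U\times[n]$ a *node* if, for some $\eta\in\mathcal P$, the point $a$ is such a minimizer and $k\in D_0(\eta)$. Assign to each node
$$
w_{a,k}=(a,\Pi C_k)\in\mathbb R^{p+r},\qquad z_{a,k}(j)=\bar G(j,a)+\epsilon c_{jk}.
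$$
With $\nu$ ranging over probability vectors on the nodes, let
$$
L(j,\gamma)=\min_\nu\Big\{\sum_{a,k}\nu_{a,k}z_{a,k}(j)+M\Big\|\gamma-\sum_{a,k}\nu_{a,k}w_{a,k}\Big\|_1\Big\}.
$$
This is a hinge-like loss. The constants $\epsilon$ and $M$ are chosen below.

Third, we compute its entropy. Fix $\eta\in\mathcal P$ and a node $(a,k)$ for this $\eta$. By optimality of $a$, there are subgradients $\xi_j^0$ of $\bar G(j,\cdot)$ at $a$ such that $-\sum_j\eta_j\xi^0_j$ is normal to $\mathcal B$ at $a$. Then $\xi_j=\xi_j^0-\sum_i\eta_i\xi_i^0$ is a subgradient relative to $\mathcal B$, and $\sum_j\eta_j\xi_j=0$. These vectors are bounded uniformly in $\eta$.

If $(a',k')$ is a node with $|a'-a|<\rho$, then $\mathrm{dist}(F(\eta),U_{k'})\le3\rho$. By (S2), one subspace $V$ contains $C_{k'}-C_k$ for all such nodes. Put $\zeta_j=Z_V^{\mathrm T}(e_j-\eta)$. Then $\sum_j\eta_j\zeta_j=0$ and, for these nodes,
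$$
\zeta_j^{\mathrm T}\Pi(C_{k'}-C_k)=c_{jk'}-c_{jk}-B^C(\eta,k')\le c_{jk'}-c_{jk}.\tag{S4}
$$
Consider the affine functions
$$
\ell_j(\gamma)=z_{a,k}(j)+(\xi_j,\epsilon\zeta_j)^{\mathrm T}(\gamma-w_{a,k}).
$$
We claim that $\ell_j(w_{a',k'})\le z_{a',k'}(j)$ at every node. For $|a'-a|<\rho$, this follows from the subgradient inequality and (S4). For $|a'-a|\ge\rho$, it follows from (S3) once $\epsilon$ is small. The choice of $\epsilon$ is uniform in $\eta$, because the $\zeta_j$ are uniformly bounded.

Choose $M$ to bound the maximum norms of all the slopes. Then $\ell_j\le L(j,\cdot)$ everywhere. The weighted sum $\sum_j\eta_j\ell_j$ is the constant $H_0(\eta)+\epsilon H^C(\eta)$. Since $L(j,w_{a,k})\le z_{a,k}(j)$, we obtain
$$
H_L(\eta)=H_0(\eta)+\epsilon H^C(\eta).
$$

Finally, fix an action $\gamma$. Let $\mathcal Z$ be the convex hull of the vectors $(\bar G(j,a))_{j\in[m]}$, $a\in\mathcal U$. We have shown that
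$$
\min_{\eta\in\mathcal P}\ \max_{z\in\mathcal Z,\,\lambda\in\Delta_n}\{R_L(\eta,\gamma)-\eta^{\mathrm T}(z+\epsilon C\lambda)\}\ge0.
$$
By the minimax theorem, one pair $(z,\lambda)$ makes the expression nonnegative for all $\eta\in\mathcal P$. Because $\eta^{\mathrm T}z\ge H_0(\eta)$,
$$
B_L(\eta,\gamma)\ge\epsilon\sum_k\lambda_kB^C(\eta,k),\qquad\eta\in\mathcal P.
$$
An index with $\lambda_k\ge1/n$ therefore satisfies $B^C(\eta,k)\le(n/\epsilon)B_L(\eta,\gamma)$ for all $\eta\in\mathcal P$. Let $\sigma(\gamma)$ be the smallest index satisfying this last condition. The condition is closed in $\gamma$, so $\sigma$ is measurable. ∎

**Proof of Proposition 2(ii).** Retain $U_k$, $\rho$, and $G$. Let $\chi_k\ge0$ be smooth and positive exactly where $\mathrm{dist}(\cdot,U_k)<2\rho$, and define
$$
W(a)=\sum_k\chi_k(a)C_kC_k^{\mathrm T}.
$$
By (S2), the ranges of these matrices form a finite family of subspaces of dimension at most $r+1$. Choose a linear mapping $\Pi':\mathbb R^m\to\mathbb R^{r+1}$ that is injective on each of them. With $b$ in a large box, let
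$$
L(j,(a,b))=G(j,a)+\tau|b-\Pi'W(a)e_j|^2.
$$
As in the proof of Lemma 3, for small $\tau$ this loss is regular, and its minimizer satisfies $|a-F(\eta)|<2\rho$ and $b=\Pi'W(a)\eta$. In particular, $\chi_k(a)>0$ for every $k\in D_0(\eta)$.

Suppose that $\eta$ and $\eta'$ have the same minimizer $(a,b)$. Then $W(a)(\eta-\eta')=0$, so $\eta^{\mathrm T}C_k=\eta'^{\mathrm T}C_k$ whenever $\chi_k(a)>0$. It follows that $D_0(\eta)=D_0(\eta')$. This is the strong indirect elicitation condition of Khurana et al. (2025).

To deduce calibration, choose $\eta_\gamma$ with $u_L(\eta_\gamma)$ nearest to $\gamma$, and take $\sigma(\gamma)\in D_0(\eta_\gamma)$. If $B_L(\eta,\gamma^i)\to0$ and $\sigma(\gamma^i)=k$, then $\gamma^i\to u_L(\eta)$. Any limit point $\eta'$ of $\eta_{\gamma^i}$ therefore has $u_L(\eta')=u_L(\eta)$. Hence $k\in D_0(\eta')=D_0(\eta)$. ∎

### I.4 Proofs of results in Section 3.4

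**Proof of Lemma 4.** Take $t_0$ and $c_0$ from Lemma S1 with $\mathcal P=\Delta_m$. There is $N_0<\infty$ such that, for every $S\subset[n]$, each unit vector in $V(S)$ can be written as $\sum_{k\in S}\alpha_kC_k$ with $\sum_k\alpha_k=0$ and $\sum_k|\alpha_k|\le N_0$. Put $c=c_0/\{2(d+1)\}$, and choose $0<t\le\min(t_0,1)$ with $10N_0t\le c/2$.

Apply Lemmas 1 and 2 with $\epsilon=t$, obtaining $G$, $\lambda$, and $R$. The summary $F_0$ will have first component $u=u_G(\eta)$, and $\lambda_0$ is $\lambda$ evaluated at this component. Part (i) then follows from Lemma S1, nondegeneracy, and (3).

Choose $\nu>0$ with $\sqrt\nu N_0R\le c/2$, and write $\xi_j=\xi_j(u)$. The second component of $F_0$ is the upper triangular $d\times d$ matrix $A$, with positive diagonal, that minimizes
$$
\sum_j\eta_j\sqrt{1+|A\xi_j|^2}-\sum_i\log A_{ii}+\frac\nu2\,\mathrm{tr}(AA^{\mathrm T}).
$$
The objective is strongly convex. Its value at $A=I$ is bounded uniformly in $\eta$. Hence all minimizers lie in the interior of a fixed box of matrices with positive diagonal, and Lemma 3 gives $F_0=(u,A)\in\mathcal F_{p_0}$. Define
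$$
g_j=\frac{A\xi_j}{\sqrt{1+|A\xi_j|^2}},\qquad M=\sum_j\eta_jg_j(A\xi_j)^{\mathrm T}.
$$

Differentiating the objective along $(I+sE)A$ at $s=0$ gives $\mathrm{tr}\{E(M-I+\nu AA^{\mathrm T})\}=0$ for every upper triangular $E$. By symmetry,
$$
M=I-\nu AA^{\mathrm T}.
$$
Since $M$ is positive semidefinite, the operator norm of $A$ is at most $\nu^{-1/2}$. Also, $x\le1+x^2/\sqrt{1+x^2}$ for $x\ge0$, so
$$
\sum_j\eta_j|A\xi_j|\le1+\mathrm{tr}\,M\le d+1.
$$

Let $v\in V(D_t(\eta))$ be a unit vector. Combining the vectors $\Phi_k$ of Lemma 2 with coefficients $-\alpha_k$ gives $\Phi$ and $w=\Xi(u)\Phi$ such that
$$
|\Phi|\le N_0R,\qquad\|v-w\|_\eta\le5N_0t.
$$
Put $\phi=A^{-\mathrm T}\Phi$. Then $w_j=(A\xi_j)^{\mathrm T}\phi$, and so
$$
\|w\|_\eta\le(d+1)|\phi|,\qquad T_\eta w=M\phi=\phi-\nu A\Phi.
$$
Using $|T_\eta(v-w)|\le\|v-w\|_\eta$ and $\|v\|_\eta\ge c_0$, we obtain
$$
|T_\eta v|\ge\frac{c_0-5N_0t}{d+1}-\sqrt\nu N_0R-5N_0t\ge c.\qquad∎
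$$

**Proof of Proposition 3.** Take $t$, $c$, $F_0$, $\lambda_0$, and $g_j$ from Lemma 4. Let $\beta_0>0$ be a lower bound on all positive distances from a column of $C$ to the affine hull of a set of columns. Put
$$
\beta=\min\{1,\,c\beta_0/(3\sqrt d)\},\qquad s=t/2,\qquad\epsilon_1=s\beta/2.
$$
Let $(G_1,\lambda_1)$ be given by Lemma 1 with error $\epsilon_1$.

There is $\Gamma<\infty$ with the following property. Suppose that $x_1,\ldots,x_q\in\mathbb R^d$ have norm at most 1, and each is at distance at least $\beta$ from the span of its predecessors. Then every vector of norm at most 1 in their span has coefficients of $\ell_1$ norm at most $\Gamma$. This holds because their Gram determinant is at least $\beta^{2q}$. Choose $\tau>0$ with $\Gamma\sqrt\tau\le\beta$.

Write $T=T_\eta$, $g_j=g_j(F_0(\eta))$, and $z=C\lambda_0(F_0(\eta))$. A *call* with a vector $\theta\in\mathbb R^d$, $|\theta|\le s$, appends to the summary the two vectors
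$$
b=\operatorname*{argmin}_{b'}\sum_j\eta_j(1+\theta^{\mathrm T}g_j)G_1(j,b'),\qquad x=T(C\lambda_1(b)-z).
$$
The weights $1+\theta^{\mathrm T}g_j$ lie in $[1/2,3/2]$. If $\theta$ is a smooth function of earlier coordinates, Lemma 3 shows that a call uses $2d$ coordinates.

We perform $d$ rounds. In each round, let $\Sigma$ be the sum of $xx^{\mathrm T}$ over all calls in earlier rounds, and put
$$
P=(I+\Sigma/\tau)^{-1}.
$$
Make the $2d$ calls $\theta=\pm sPe_i$, $i\in[d]$. The resulting summary $F$ has $p_0+4d^3$ coordinates.

We next record two properties of a call. Let $k\in D_0(\eta)$ and $l\in\mathrm{supp}\,\lambda_1(b)$. Applying Lemma 1 to the reweighted distribution gives
$$
B^C(\eta,l)+\theta^{\mathrm T}T(C_l-C_k)\le2\epsilon_1.
$$
Since $|T(C_l-C_k)|\le1$, it follows that $B^C(\eta,l)\le s+2\epsilon_1\le t$. Averaging over $l$ also gives
$$
\theta^{\mathrm T}x\le\theta^{\mathrm T}y_k+2\epsilon_1,\qquad\text{where }y_k=T(C_k-z).\tag{S5}
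$$

Let $S$ be the union of the supports of $\lambda_0(F_0(\eta))$ and of all the vectors $\lambda_1(b)$. This set is determined by $F(\eta)$ and is contained in $D_t(\eta)$. Thus $\dim V(S)\le d$. To prove (4), it suffices to show that
$$
C_k\in\mathrm{aff}\{C_l:l\in S\}\quad\text{for every }k\in D_0(\eta).
$$

Suppose that this fails for some $k$. Then $\dim V(S)\le d-1$, because $S\cup\{k\}\subset D_t(\eta)$. Every vector $x$ has norm at most 1 and lies in the subspace $W=TV(S)$. By Lemma 4(ii),
$$
\mathrm{dist}(y_k,W)\ge c\beta_0\ge3\beta\sqrt d.
$$
In each round, $P$ is symmetric and is the identity on $W^\perp$, so $|Py_k|\ge3\beta\sqrt d$. One call in that round therefore has $\theta^{\mathrm T}y_k\le-3s\beta$. By (S5), its answer satisfies $\theta^{\mathrm T}x\le-2s\beta$, and hence $|Px|\ge2\beta$. Denote this answer in round $q$ by $x_q$.

We show by induction that $x_q$ is at distance at least $\beta$ from the span of $x_1,\ldots,x_{q-1}$. Let $P$ be the matrix of round $q$. Each earlier answer $x$ satisfies $|Px|\le\sqrt\tau$, because
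$$
Pxx^{\mathrm T}P\preceq P\Sigma P\preceq\tau I.
$$
If $v$ is the projection of $x_q$ onto that span, the induction hypothesis gives $|Pv|\le\Gamma\sqrt\tau\le\beta$. Consequently,
$$
2\beta\le|Px_q|\le|x_q-v|+\beta.
$$
This completes the induction. The vectors $x_1,\ldots,x_d$ are thus linearly independent in $W$, contradicting $\dim W\le d-1$. ∎

### I.5 Proofs of results in Section 4

**Proof of Proposition 4.** Write $\Lambda=m^2$. The gain of predicting $k$ over rejection is
$$
h_k(\eta)=\eta_k-\Lambda\sum_{j\to k}\eta_j-\frac2\Lambda\sum_{k\to j}\eta_j.
$$
At most one gain is nonnegative. Indeed, if $j\to k$ and both gains are nonnegative, then $\eta_k>0$, $\eta_k\ge\Lambda\eta_j$, and $\eta_j\ge2\eta_k/\Lambda$, which is impossible. Every tie therefore involves rejection and one label. All coefficients of $h_k$ are nonzero, so $C$ is nondegenerate and $d_{\rm fs}(C)=1$.

*The flat bound.* Fixing the value of one linear function on $\Delta_m$ takes one row of $W$. If $h_k(\eta)\ge0$, it suffices to fix $h_k$. Otherwise, write $\eta(A)=\sum_{j\in A}\eta_j$, put $A_0=[m]$, and define for $i=0,1$,
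$$
J_i=\{j\in A_i:\eta_j\ge\eta(A_i)/\Lambda\},\qquad A_{i+1}=A_i\setminus J_i.
$$
Then $\eta(A_2)\le m^2/\Lambda^2=1/\Lambda$. Every tournament has a vertex that beats at least half of the others. Greedy selection thus gives $I_i\subset J_i$, of size at most $\lceil\log_2(m+1)\rceil$, such that each member of $J_i\setminus I_i$ is beaten by a member of $I_i$.

Fix the values of $\eta(A_1)$ and $\eta(A_2)$, and those of $\eta_j$ and $h_j(\eta)$ for $j\in I_0\cup I_1$. Let $\eta'\in\Delta_m$ share these values.

- If $k\in I_0\cup I_1$, then $h_k(\eta')=h_k(\eta)<0$.
- If $k\in J_i\setminus I_i$, take $j\in I_i$ with $j\to k$. Then $\eta'_k\le\eta(A_i)\le\Lambda\eta'_j$, so $h_k(\eta')\le0$.
- If $k\in A_2$, then $\eta'_k\le1/\Lambda$, so $h_k(\eta')\le\eta'_k-2(1-\eta'_k)/\Lambda\le0$.

Rejection is therefore optimal at $\eta'$, which proves the bound on $d_{\rm fl}(C)$.

*Choice of the tournament.* Let $d=\lfloor c(m/\log m)^{1/4}\rfloor$, with $c$ small and $m$ large. Consider all sets of ordered pairs of the form
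$$
E=\{(j,k)\in[m]^2:\theta_k^{\mathrm T}\xi_j\le-d^{-2}\},\qquad\theta_k,\xi_j\in\mathbb R^d.\tag{S6}
$$
They are determined by the signs of $m^2$ quadratic polynomials in $2md$ variables, so there are at most $(8em)^{2md}$ of them. A uniformly random tournament contains all pairs of a fixed $E$ as arcs with probability at most $2^{-|E|}$. For small $c$,
$$
m^2/(256d^3)>2md\log_2(8em).
$$
By a union bound, some tournament contains no set (S6) of size at least $m^2/(256d^3)$. Fix it, and suppose for a contradiction that $d(C)\le d$.

*A level set with many disjoint supports.* Apply Lemma 1 with $\epsilon=1/(8d^2)$. Choose a prime $r$ with $m/\{2(d+1)\}\le r\le m/(d+1)$. By the topological Tverberg theorem, there are $r$ distributions with disjoint supports and a common minimizer $u$. Write $\xi_j=\xi_j(u)$. By (2) and Carathéodory's theorem, we may assume that each support has at most $d+1$ labels.

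In the $i$th support, choose a label $k_i$ with probability at least $1/(d+1)$. The mean of $\xi_j$ under that distribution is zero. Hence, for every $\theta$, the $i$th support contains a label $j$ with
$$
\theta^{\mathrm T}\xi_j\le-|\theta^{\mathrm T}\xi_{k_i}|/d.\tag{S7}
$$

Repeat the following operation $s=\lfloor r/(2d)\rfloor$ times. Among the remaining labels $k_i$, remove a set whose vectors $\xi_{k_i}$ form a basis of maximal volume for the span of all remaining vectors. At least $r/2$ labels survive. By Cramer's rule, the vector of each survivor is a combination of each removed basis, with coefficients in $[-1,1]$.

Let $k$ be a survivor and suppose that $\theta^{\mathrm T}\xi_k=1$. Each removed basis contains a label $k_i$ with $|\theta^{\mathrm T}\xi_{k_i}|\ge1/d$. By (S7) and disjointness of the supports,
$$
\#\{j:\theta^{\mathrm T}\xi_j\le-d^{-2}\}\ge s.\tag{S8}
$$

*The contradiction.* Suppose that a survivor $k$ satisfies
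$$
-\xi_k\in d^2\,\mathrm{conv}\big(\{0\}\cup\{\xi_j:k\to j\}\big).\tag{S9}
$$
By (2), some $\eta'$ with minimizer $u$ is supported on $k$ and the labels beaten by $k$, and has $\eta'_k\ge1/(1+d^2)$. Then
$$
h_k(\eta')\ge\frac1{1+d^2}-\frac2{m^2}>\epsilon,
$$
while every other decision has nonpositive gain. Lemma 1 forces $\mathrm{supp}\,\lambda(u)=\{k\}$. Hence (S9) holds for at most one survivor.

For each other survivor $k$, strict separation gives $\theta_k$ with $\theta_k^{\mathrm T}\xi_k=1$ and $\theta_k^{\mathrm T}\xi_j>-d^{-2}$ whenever $k\to j$. Every label counted in (S8) must then beat $k$. Set $\theta_k=0$ for all remaining labels. The resulting set (S6) consists of arcs of the tournament. For large $m$, its size is at least
$$
s(r/2-1)\ge\frac m{16d^2}\cdot\frac m{16d}=\frac{m^2}{256d^3}.
$$
This contradicts the choice of the tournament. ∎

### I.6 Proofs of results in Section 5

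**Proof of Proposition 5.** Let $\mathcal V$ be the vertex set. The labels are the vertices $v\in\mathcal V$ and the tuples $\mathbf v=(v_1,\ldots,v_t)\in\mathcal V^t$. Put
$$
\alpha=\frac1{N+1},\qquad\delta=\frac\alpha{2t+2}.
$$
We specify each decision by its expected gain, a linear function on $\Delta_m$.

| Decision | Expected gain |
|---|---|
| default | $0$ |
| vertex $v$ | $(t+1)(\eta_v-\alpha)$ |
| pair of distinct nonadjacent vertices $v,w$ | $(t+1)(\eta_v+\eta_w-\alpha)$ |
| tuple $\mathbf v$ | $\sum_{i=1}^t(\eta_{v_i}-\alpha)+\delta\eta_{\mathbf v}$ |

Costs are a large integer minus the gains. Dividing by $\delta$ makes them integers of size $O(N)$. There are at most $2m$ decisions.

For the lower bound, let $Q$ be a maximum clique. Give probability $\alpha$ to each $v\in Q$, and distribute the positive remaining mass uniformly over $Q^t$. The tuples in $Q^t$ have equal positive gains, and all other decisions have nonpositive gains. On the labels in $Q^t$, differences between the optimal cost vectors are multiples of $e_{\mathbf v}-e_{\mathbf w}$, and they span a space of dimension $\omega^t-1$. The gain of each of these tuples is negative at a point mass on a different tuple, so no decision is always optimal and $d(C)\ge1$. Hence (3) gives $d(C)\ge\omega^t-1$.

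For the upper bound, use the summary $F(\eta)=(\eta_v)_{v\in\mathcal V}$. It belongs to $\mathcal F_N$, being the minimizer of a squared loss. Let $\nu$ be the maximum of $0$, all $\eta_v-\alpha$, and all $\eta_v+\eta_w-\alpha$ over distinct nonadjacent pairs. This number is determined by $F(\eta)$.

Suppose that a tuple $\mathbf v$ is optimal. Its gain is at least $(t+1)\nu$ and at most $t\nu+\delta$, so $\nu\le\delta$. Its gain is also nonnegative, which now implies $\eta_{v_i}\ge\alpha-t\delta$ for every $i$. The set
$$
Q'=\{v:\eta_v\ge\alpha-t\delta\}
$$
is a clique, since a nonadjacent pair in $Q'$ would give $\nu\ge\alpha-2t\delta=2\delta$. This set is also determined by $F(\eta)$. Thus at most $\omega^t$ tuples can be optimal anywhere on a level set of $F$.

The gain vectors of all other decisions lie in the span of $1_m$ and $\{e_v:v\in\mathcal V\}$. Therefore (4) holds on $\Delta_m$ with $r=\omega^t+N+1$, and Proposition 2(i) gives the upper bound in (6).

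Finally, fix $t>2/\epsilon$, and suppose that an algorithm returns $\hat d$ with $d(C)\le\hat d\le m^{1-\epsilon}d(C)$. By (6),
$$
\omega\le(\hat d+1)^{1/t}\le\{m^{1-\epsilon}(2N+3)\}^{1/t}\,\omega=O(N^{1-\epsilon+1/t})\,\omega.
$$
For large $N$, this approximates the clique number within $N^{1-\epsilon/2}$, which is NP-hard. ∎
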